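\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\pf}{\noindent Proof: }

\begin{document}

\begin{center}
{\LARGE\bf Batalin--Vilkovisky Algebras\\[1ex] as BRST Cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
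\end{center}

\begin{quote}
{\footnotesize
ABSTRACT. Lian and Zuckerman showed that the BRST cohomology $H^*(O)$ of a conformal quantum operator algebra of central charge 26 is a BV algebra. We prove a converse: every BV algebra is a quotient of some $H^*(O)$. If $A$ is a BV algebra in nonnegative degrees whose degree zero part is central for the bracket, much more is true. There is a purely bosonic $O$, functorial in $A$, such that $H^*(O)$ retracts onto $A\otimes\Lambda[\theta]$ and coincides with it up to any prescribed degree. Here $\theta$ is the class of $c\,\partial c\,\partial^2c$. The conditions on $A$ are necessary for the type of $O$ that we use. The factor $\Lambda[\theta]$ cannot be dropped, because we also show that every $H^*(O)$ obeys a constraint which does not follow from the BV axioms.
}
\end{quote}

\section{Introduction}

The physical states of a chiral string background are cohomology classes, and these classes can be multiplied. In the operator language of \cite{LZ2}, a background is a conformal quantum operator algebra (QOA) $O$ of central charge 26. One adjoins the ghost fields $b(z),c(z)$ and takes the cohomology $H^*(O)$ of the BRST derivation. The main theorem of \cite{LZ2}, first obtained in \cite{LZ1}, says that the Wick product and the zero mode of $b(z)$ make $H^*(O)$ a Batalin--Vilkovisky (BV) algebra. Related versions appear in \cite{PS}\cite{Ge}.

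Much of the later work lifts this structure from the cohomology to the complex; see \cite{GGT}\cite{GTV} and the references there. In another direction, Figueroa-O'Farrill \cite{Fi} compared string theories with twisted $N=2$ theories up to isomorphism of their BV algebras. All of these results start from an operator algebra. We know of no earlier answer to the opposite question: {\it which BV algebras arise from string backgrounds?} One might expect severe restrictions. The differential is dictated by the Virasoro field alone, and when $O$ is bosonic with nonnegative weights, the cohomology lives in the four degrees $0,1,2,3$.

The purpose of this paper is to show that BRST cohomology is nevertheless about as general as the theorem of Lian and Zuckerman permits. Our model is the theorem of Kan and Thurston \cite{KT}, by which the cohomology of any connected space is that of a discrete group. The paper is arranged as follows.

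In section 2, we recall operator algebras with an action of the Lie algebra $\fw$ of vector fields on the line, and their Gelfand--Fuks complexes.

In section 3, we adjoin a Virasoro field to such an algebra and identify the resulting BRST cohomology. We then study the class $\theta$ of $c\,\partial c\,\partial^2c$. Theorem \ref{constraint} says that in every background, if $\theta$ is in the image of the BV operator, then so is $1$. In particular, no nonzero BV algebra concentrated in even degrees is an $H^*(O)$. The literal converse of the Lian--Zuckerman theorem is therefore false, and the natural goal is to realize $A\otimes\Lambda[\theta]$ in place of $A$.

In section 4, we show that every BV algebra $A$ is the weight zero part of a topological algebra. This realizes $A\otimes\Lambda[\theta]$ exactly, provided that the background may carry a differential of its own (Corollary \ref{dg}). The real problem is to get rid of that differential.

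In section 5, we construct the tool for doing so. It is a contractible differential operator algebra $S$ whose Gelfand--Fuks cohomology agrees with that of $\C$ in a long range of degrees. Its generator is an irregular vector for $\fw$, and the orders of irregularity add when fields are multiplied.

The main results are in section 6. Call $A$ {\it admissible} if it vanishes in negative degrees and $\{A^0,A\}=0$. Theorem \ref{main} states that for every admissible $A$ and every $n$ there is a conformal QOA $O$ of central charge 26, concentrated in degree zero, with
\[
H^*(O)=(A\otimes\Lambda[\theta])\oplus\cI ,
\]
where the first summand is a BV subalgebra and $\cI$ is a BV ideal in degrees greater than $n$. Theorem \ref{quotient} states that every BV algebra, with no hypothesis at all, is a quotient of some $H^*(O)$. Thus the BV axioms generate all identities that hold in BRST cohomology between the product and the BV operator. We do not know whether $\cI$ can always be made to vanish; see Remark \ref{open}.

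Several of our tools are borrowed. The conjugation in Lemma \ref{kalkman} is that of Kalkman \cite{Ka}; for vertex algebra versions see \cite{LL}. Proposition \ref{shapiro} is a form of the semi-infinite Shapiro lemma (compare \cite{Vo}). The algebras of section 4 are modelled on chiral polyvector fields \cite{GMS}. The passage from a nonnegatively graded topological algebra to its weight zero part is used in \cite{GGT}\cite{GTV}. In section 5 we use the idea of factorization \cite{BD}, and the principle that colliding singularities produce more irregular ones \cite{GT}.

\section{Quasi-conformal Operator Algebras}

{\it Notations: We work over $\C$. A vertex algebra carries two $\mathbb Z$-gradings, the degree $|u|$, which determines all signs, and the weight $\|u\|$. We write $u_{(n)}v$ for the product $u\circ_nv$ of \cite{LZ2}. An algebra is called even if it is concentrated in degree $0$. A graded space is bounded if its weights are bounded below in each degree. A commutative QOA in the sense of \cite{LZ2} is a vertex algebra acting faithfully on a bounded module. For a Lie conformal superalgebra $\fr$, we denote by $\cV(\fr)$ its enveloping vertex algebra. We use the existence theorem for vertex algebras, the PBW theorem for $\cV(\fr)$, and the description of $\cV(\fr)$-modules by the Lie algebra of modes \cite{K}. BV algebras are $\mathbb Z$-graded and unital, with $|\Delta|=-1$, $\Delta1=0$, and bracket}
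\[
(-1)^{|x|}\{x,y\}=\Delta(xy)-(\Delta x)y-(-1)^{|x|}x\Delta y .
\]

Let $\fw$ be the Lie algebra with basis $L_j$, $j\geq-1$, and $[L_i,L_j]=(i-j)L_{i+j}$. Let $\fw_p$ be the span of the $L_j$ with $j\geq p$. A module is {\it smooth} if each vector is killed by some $\fw_p$. Given operators $X_j$, $j\ge-1$, define $X(f)$ for $f\in\C[t]$ by linearity and $X(t^{j+1})=X_j$. Thus $[L(f),L(g)]=L(f'g-fg')$.

We call a family of operators $X_j$ on a vertex algebra {\it local} if $X_j1=0$, if each $u$ is killed by almost all $X_j$, and if
\begin{equation}\label{local}
[X(f),u(z)]=\sum_{j\geq-1}\frac{f^{(j+1)}(z)}{(j+1)!}\,(X_ju)(z).
\end{equation}
Given $X_j1=0$, it is enough to check that the commutator with each generating field is a finite sum of this shape, with some vectors $u_j$ in place of $X_ju$. Indeed, that property passes to the products $u_{(n)}v$ by Taylor expansion, and evaluation on the vacuum gives $u_j=X_ju$.

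\begin{dfn}
A vertex algebra is quasi-conformal \cite{FB} if $\fw$ acts on it by a local family, with $L_{-1}=\partial$ and $L_0$ the weight. A differential on it is a square-zero derivation $d$ of degree $1$ commuting with $\fw$. A differential quasi-conformal algebra is topological if it also carries a local family $G_j$ of degree $-1$ with
\[
[d,G_j]=L_j,\qquad [L_i,G_j]=(i-j)G_{i+j},\qquad [G_i,G_j]=0 .
\]
\end{dfn}

The operators $L_j,G_j$ are not required to be modes of fields in the algebra. Since $[d,G_0]=L_0$, the cohomology of a topological algebra is that of its weight zero subcomplex. We equip it with the Wick product $u_{(-1)}v$ and the operator $\Delta=G_0$.

Let $\Lambda_c$ be the commutative vertex algebra freely generated by the ghost $c$, of degree $1$ and weight $-1$. It is the exterior algebra on the elements $c^j=\partial^{j+1}c/(j+1)!$, $j\geq-1$. Let $d_c$ be the derivation with $d_cc=c\,\partial c$, so that
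\[
d_cc^m=\tfrac12\sum_{i+j=m}(j-i)c^ic^j ,
\]
and let $b_j=\partial/\partial c^j$. For a complex $M$ of smooth $\fw$-modules put
\[
K(M)=\Lambda_c\otimes M,\qquad D=d_c+\sum_jc^jL_j+d,\qquad \cH^*(M)=H^*(K(M),D).
\]
This is the total complex, formed with direct sums, of the continuous Chevalley--Eilenberg cochains of $\fw$ \cite{Fu}\cite{BKV}.

If $X_j$ is a local family on $E$, then (\ref{local}) says that $\sum c^jX_j$ is a derivation of the vertex algebra $\Lambda_c\otimes E$. Hence for a differential quasi-conformal algebra $E$, the Cartan identities make $K(E)$ a topological algebra, with $G_j=b_j$. Homomorphisms $E\to E'$ induce maps on $\cH^*$ which preserve the product and $\Delta$.

The weight zero part of $\Lambda_c$ has the basis
\[
1,\qquad \partial c,\qquad \omega=c\,\partial^2c,\qquad \theta=c\,\partial c\,\partial^2c ,
\]
and
\begin{equation}\label{theta}
d_c\,\partial c=\omega,\qquad b_0\,\partial c=1,\qquad b_0\theta=-\omega .
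\end{equation}
Therefore $\cH^*(\C)=\Lambda[\theta]$, with $|\theta|=3$ and $\Delta=0$.

\begin{lem}\label{kalkman}
Let $T$ be topological and let $S$ be differential quasi-conformal. There is an isomorphism
\[
H^*(T)\otimes\cH^*(S)\cong\cH^*(T\otimes S),
\]
natural in $T$ and $S$, which preserves products and carries $\Delta\otimes1+1\otimes\Delta$ to $\Delta$.
\end{lem}
\pf The operator $\gamma=\sum c^jG_j$ is an even derivation of $\Lambda_c\otimes T\otimes S$. It is locally nilpotent, because the $G_j$ anticommute and almost all of them kill a given vector. So $e^\gamma$ is an automorphism.

Put $\lambda=\sum c^jL_j^T$ and $\nu=\sum(d_cc^j)G_j$. Then
\[
[\gamma,d_T]=\lambda,\qquad[\gamma,d_c]=-\nu,\qquad[\gamma,\lambda]=2\nu,\qquad[\gamma,\nu]=0,\qquad[\gamma,b_0]=-G_0 .
\]
Also $\gamma$ commutes with $G_0$, $d_S$ and $\sum c^jL_j^S$. It follows that $e^\gamma$ conjugates the differential of $T\otimes K(S)$ into that of $K(T\otimes S)$, and $G_0+b_0$ into $b_0$. Now apply the K\"unneth formula.

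For cocycles of weight zero, the Wick product of $x\otimes s$ and $x'\otimes s'$ is $\pm\sum_m x_{(m)}x'\otimes s_{(-2-m)}s'$. For $m\ne-1$ the cocycle $x_{(m)}x'$ has nonzero weight, so only the term $m=-1$ survives in cohomology. $\Box$

\section{BRST cohomology algebras}

Let $O$ be a conformal vertex algebra of central charge 26. As in \cite{LZ2}, we put $C^*(O)=O(b,c)\otimes O$, graded by total degree, and we let $Q$ be the zero mode of $:\!cL\!:+:\!bc\,\partial c\!:$. Then $[Q,b(z)]=L^C(z)$ is the total Virasoro field. Write $b(z)=\sum b_jz^{-j-2}$. The BV operator on $H^*(O)$ is induced by $b_0$.

The Wick formula gives $Qc=c\,\partial c$, and $Qu=\sum_{j\ge-1}c^jL_ju$ for $u\in O$. So for any $\fw$-stable subalgebra $N\subset O$, the complex $K(N)$ is a subalgebra and subcomplex of $C^*(O)$. The two meanings of $b_j$, $j\ge-1$, agree on it.

\subsection{Adjoining a Virasoro field}

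Let $\Vir_-$ be the span of the Virasoro modes $L_{-m}$, $m\geq2$.

\begin{pro}\label{semidirect}
Let $N$ be quasi-conformal and $\kappa\in\C$. There is a conformal vertex algebra $\Vir_\kappa\ltimes N=U(\Vir_-)\otimes N$ of central charge $\kappa$, generated by $L$ and $N$, in which $L_{(j+1)}u=L_ju$ for $u\in N$ and $j\geq-1$. It is universal with these properties.
\end{pro}
\pf Regard $N$ as a Lie conformal algebra. By (\ref{local}), the stated products define its semidirect product with the Virasoro conformal algebra. Take the enveloping vertex algebra and set the central element equal to $\kappa$. By PBW the result is $U(\Vir_-)\otimes\cV(N)$. It is conformal, since $L_{-1}=\partial$ and $L_0$ is the weight on the generators.

The kernel $I$ of $\cV(N)\to N$ is a $\fw$-stable ideal of $\cV(N)$. The commutator of an $L_m$ with a mode of $N$ is a combination of modes of $N$. So $U(\Vir_-)\otimes I$ is stable under all modes of $L$ and of $N$, and is an ideal. We divide by it. $\Box$

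\medskip
A differential on $N$ extends to $\Vir_\kappa\ltimes N$ by $dL=0$. In that case $H^*$ will mean the cohomology of $Q+d$.

\begin{pro}\label{shapiro}
For $O=\Vir_{26}\ltimes N$, the inclusion $K(N)\subset C^*(O)$ induces an isomorphism $\cH^*(N)\cong H^*(O)$ which preserves the product and $\Delta$.
\end{pro}
\pf The operators $b_{-m},L^C_{-m}$, $m\geq2$, span a Lie superalgebra $\mathfrak a$ which is acyclic for $[Q,-]$. By PBW, $U(\mathfrak a)$ has cohomology $\C$. The action map $U(\mathfrak a)\otimes K(N)\to C^*(O)$ is a chain map. It is bijective, since $L^C_{-m}$ has leading term $L_{-m}$ when $C^*(O)$ is filtered by the PBW degree in $U(\Vir_-)$. The K\"unneth formula finishes the proof. $\Box$

\subsection{The class $\theta$}

By (\ref{theta}), every $H^*(O)$ contains a class $\theta$ of degree 3 with $\Delta\theta=0$.

\begin{thm}\label{constraint}
Let $O$ be conformal of central charge $26$, and let $H=H^*(O)$.

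(i) If $\theta\in\Delta H$, then $1\in\Delta H$. In particular, $H\neq0$ implies $H^1\oplus H^3\neq0$.

(ii) Suppose that $O$ is even, and that either its weights are nonnegative or it has the form $\Vir_{26}\ltimes N$. Then $H$ is admissible, and $\ker\Delta/\im\Delta$ is a free $\Lambda[\theta]$-module.
\end{thm}
\pf We work in weight zero, where $Q$ and $b_0$ anticommute.

(i) Suppose $\theta=b_0y+Qx$. Applying $b_0$ and using (\ref{theta}), we get $Q\,\partial c=Qb_0x$. So $a=\partial c-b_0x$ is a cocycle, and $b_0a=1$. If $H^3=0$, then $\theta=0$ in $H$, so this applies and $H\ne0$ forces $H^1\neq0$.

(ii) If $O$ has nonnegative weights, no element of weight zero in $C^*(O)$ involves $b$, and we put $N=O$. In both cases $H=\cH^*(N)$, which vanishes in negative degrees. An element $u$ of $H^0$ lies in $N$, so $u_{(-1)}$ commutes with $b_0$. This gives $\{u,-\}=0$.

Let $K_0$ be the weight zero part of $K(N)$, and let $K_{\rm rel}$ be the kernel of $b_0$ on it. The map $b_0:K_0\to K_{\rm rel}$ is onto, with multiplication by $\partial c$ as a section. As in \cite{FGZ} we get an exact sequence
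\[
\cdots\to H_{\rm rel}\xrightarrow{\ \omega\ }H_{\rm rel}\xrightarrow{\ i\ }H\xrightarrow{\ p\ }H_{\rm rel}\xrightarrow{\ \omega\ }\cdots,\qquad \Delta=ip .
\]
Thus $\ker\Delta=p^{-1}(\omega H_{\rm rel})$ and $\im\Delta=i(\ker\omega)$. Put $M=H_{\rm rel}/\ker\omega$. Since $\omega^2=0$, the map $i$ embeds $M$ in $\ker\Delta/\im\Delta$, and $p$ identifies the cokernel with $\omega H_{\rm rel}\cong M$.

Multiplication by $\theta$ anticommutes with $\Delta$ on $H$, because $\omega$ is exact. By (\ref{theta}) we have $p(\theta\,i(r))=-\omega r$. Hence $\ker\Delta/\im\Delta=M\oplus\theta M$ is free. $\Box$

\section{Topological envelopes}

Call a topological algebra $T$ {\it positive} if its weights are nonnegative and $d$ vanishes on the weight zero part $T_0$. Then $H^*(T)=T_0$. For $x\in T_0$ write $\bar x=G_{-1}x$.

\begin{lem}\label{weightzero}
If $T$ is positive, then $T_0$ is a BV algebra. For $x,y\in T_0$ we have
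\begin{equation}\label{ope}
\bar x_{(0)}y=(-1)^{|x|}\{x,y\},\qquad \bar x_{(0)}\bar y=-\overline{\{x,y\}} .
\end{equation}
All other products $x_{(n)}y$, $\bar x_{(n)}y$, $\bar x_{(n)}\bar y$ with $n\geq0$ vanish.
\end{lem}
\pf For reasons of weight, $x_{(n)}y=0$ for $n\geq0$ and $\bar x_{(n)}y=0$ for $n\ge1$. So the Wick product on $T_0$ is commutative and associative. By (\ref{local}),
\[
[G_0,x_{(-1)}]=\bar x_{(0)}+(\Delta x)_{(-1)} .
\]
This is the first formula. It shows that $\Delta$ has order two, since $\bar x_{(0)}$ is a derivation. The statements about $\bar x_{(n)}\bar y$ follow by applying the derivation $G_{-1}$, which kills $\bar x$. $\Box$

\begin{pro}\label{envelope}
There is a functor $A\mapsto T(A)$ from BV algebras to positive topological algebras with $T(A)_0=A$. On admissible BV algebras there is such a functor with the further property that all elements of $T(A)$ of negative degree have weight at least $2$.
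\end{pro}
\pf Step 1: a current algebra. Let $\fg$ be the space of symbols $\bar x$, $x\in A$, with $|\bar x|=|x|-1$. By \cite{Ko}, it is a graded Lie algebra under $[\bar x,\bar y]=-\overline{\{x,y\}}$, and $\delta\bar x=\overline{\Delta x}$ is a square-zero derivation. Let $\tau$ be a variable of degree 1. Let $F(A)$ be the level zero vacuum module of the loop algebra $\C[t^{\pm1},\tau]\otimes\fg$. It is the vertex algebra freely generated by fields $x$ of weight $0$ and $\bar x$ of weight $1$, with modes
\[
x_{(n)}=t^n\tau\bar x,\qquad \bar x_{(n)}=t^n\bar x .
\]
These fields have exactly the singular products listed in Lemma \ref{weightzero}.

Consider the following derivations of the loop algebra:
\[
d=-\tau\partial_t,\qquad G(f)=f\partial_\tau-f'\delta,\qquad L(f)=[d,G(f)]=-f\partial_t-f'\tau\partial_\tau+f''\tau\delta .
\]
A direct computation gives $[G(f),G(g)]=0$ and $[L(f),G(g)]=G(f'g-fg')$. These derivations preserve $\C[t,\tau]\otimes\fg$, so they act on $F(A)$. On the generating fields,
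\begin{align*}
[G(f),x(z)]&=f\,\bar x(z)+f'\,(\Delta x)(z), & [G(f),\bar x(z)]&=-f'\,\overline{\Delta x}(z),\\
[L(f),x(z)]&=f\,\partial x(z), & [L(f),\bar x(z)]&=\partial(f\,\bar x(z))+f''\,(\Delta x)(z),
\end{align*}
while $dx=0$ and $d\bar x=\partial x$. Thus $F(A)$ is a positive topological algebra. The construction is functorial for linear maps preserving the bracket and $\Delta$.

By PBW, $F(A)_0=\Sym\,A$. The inclusion $s:A\to\Sym\,A$ preserves the bracket and $\Delta$. The multiplication map $\mu:\Sym\,A\to A$ is a BV homomorphism, because $\Delta$ is determined by its values and its brackets on generators.

\smallskip
Step 2: the relations of $A$. Let $T$ be any positive topological algebra. By Lemma \ref{weightzero} there is a homomorphism $\pi:F(T_0)\to T$ with $x\mapsto x$ and $\bar x\mapsto G_{-1}x$. It commutes with $d$ and the $G_j$ on generators, hence everywhere. Taking $T=F(A)$, we obtain two homomorphisms
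\[
\pi,\ F(\mu):\ F(\Sym\,A)\longrightarrow F(A)
\]
with the common section $F(s)$. The image $I$ of $\pi-F(\mu)$ is stable under $d$, $G_j$ and $L_j$. It is an ideal, since
\[
v_{(n)}(\pi-F(\mu))w=(\pi-F(\mu))\big((F(s)v)_{(n)}w\big).
\]
In weight zero we have $\mu\pi=\mu F(\mu)$, so $I_0\subset\ker\mu$. Also $I_0$ contains $p-s\mu(p)$ for each $p\in\Sym\,A$, so $I_0=\ker\mu$. Hence $T(A)=F(A)/I$ has weight zero part $A$.

\smallskip
Step 3: let $A$ be admissible. For $x\in A^0$ we have $\Delta x=0$, and $x,\bar x$ are central in $T(A)$ by (\ref{ope}). The $\C[\partial]$-span of the elements $\bar x,\partial x$, $x\in A^0$, is therefore central. It is stable under $d$ and the $G_j$, and has positive weights. So the ideal it generates is stable and has positive weights as well. We divide $T(A)$ by this ideal.

The weight zero part is still $A$. By PBW the weight one part is spanned by elements $x_{(-2)}y$ and $\bar x_{(-1)}y$ with $x,y\in A$, and we may now assume $|x|\geq1$. All of these have nonnegative degree. $\Box$

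\begin{cor}\label{dg}
For every BV algebra $A$, the differential conformal QOA $O=\Vir_{26}\ltimes T(A)$ has nonnegative weights and satisfies $H^*(O)\cong A\otimes\Lambda[\theta]$.
\end{cor}
\pf Combine Proposition \ref{shapiro} with Lemma \ref{kalkman} for $S=\C$. $\Box$

\section{A contractible operator algebra}

Fix an integer $k\geq6$. We shall construct a differential quasi-conformal algebra $S=\bigoplus_{n\geq0}S_n$, with $S_n$ in degree $-n$, in which $1$ is a coboundary. The main point is that $S_n$ has no $\fw$-cohomology below degree $kn$. A commutative algebra on the same generators would not give a bound growing with $n$.

\subsection{Lattices}

Let $Y$ be the $\fw_0$-module generated by a vector $\xi$ with the relations $L_0\xi=0$ and $\fw_{k+1}\xi=0$. It has the basis $L_1^{a_1}\cdots L_k^{a_k}\xi$, and $\fw_{k+1}$ acts on it by zero. Let $\varepsilon:Y\to\C$ be the invariant functional with $\varepsilon(\xi)=1$.

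Put $P_n=\C[z_1,\dots,z_n]$ and $\fm=(z_1,\dots,z_n)$. The Lie algebra $\fw$ acts on $Y^{\otimes n}\otimes P_n$, and on its localizations, by
\begin{equation}\label{action}
L(f)=\sum_{i=1}^n\Big(-f(z_i)\partial_{z_i}-f'(z_i)+\sum_{j=0}^k\frac{f^{(j+1)}(z_i)}{(j+1)!}L_j^{(i)}\Big).
\end{equation}
This is the $n$-th tensor power of the action that (\ref{local}) prescribes for modes $u_{(m)}=uz^m$. We extend (\ref{action}) linearly to $f\in P_n[t]$, primes denoting derivatives in $t$. For $g\in P_n$, the commutator $[L(f),g]=-\sum f(z_i)\partial_{z_i}g$ lies in $P_n$.

Let $\cY_n\subset Y^{\otimes n}\otimes P_n$ be the smallest $\fw$-stable $P_n$-submodule containing $y=\xi^{\otimes n}$. It is stable under permutations. We have $\cY_1=Y[z]$, because $L((t-z)^{j+1})$ acts as $L_j$ for $j\geq1$.

\begin{lem}\label{lattice}
(i) $\cY_n$ is a free $P_n$-module with basis $L_1^{a_1}\cdots L_{kn}^{a_{kn}}y$.

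(ii) As a $\fw_1$-module, $\cY_n/\fm\cY_n\cong U(\fw_1/\fw_{kn+1})$.

(iii) If $\{1,\dots,n\}=I\sqcup J$, then $\cY_n\subset\cY_I\otimes\cY_J$. Equality holds after inverting $\prod_{i\in I,j\in J}(z_i-z_j)$.
\end{lem}
\pf Put $q(t)=\prod_i(t-z_i)^k$. If $f\in P_n[t]$ and $q$ divides $f''$, then (\ref{action}) gives
\begin{equation}\label{stab}
L(f)y=-\sum_if'(z_i)\,y .
\end{equation}

(i) Filter $\cY_n$ by the number of operators $L(f)$ applied to $y$. These operators act $P_n$-linearly on the associated graded module, and commute there. Since $q$ is monic, every $f\in P_n[t]$ is a $P_n$-combination of $t^2,\dots,t^{kn+1}$ plus a polynomial to which (\ref{stab}) applies. So the listed monomials span.

To prove independence, filter $Y$ by PBW degree. The associated graded of $Y^{\otimes n}\otimes P_n$ is a polynomial ring $P_n[t_{ij}]$, with $1\le i\le n$ and $1\le j\le k$. The symbol of $L(f)$ is the linear form
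\[
\sum_{i,j} \frac{f^{(j+1)}(z_i)}{(j+1)!}\,t_{ij}.
\]
A polynomial $f''$ of degree less than $kn$ is determined by its $(k-1)$-jets at $n$ distinct points. So the symbols of $L_1,\dots,L_{kn}$ are linearly independent over the fraction field of $P_n$. Hence so are the monomials in them.

(ii) The submodule $\fm\cY_n$ is stable under $\fw_1$. For $j>kn$, take $f$ with $f''=t^{j-1-kn}q$ and $f(0)=f'(0)=0$. Modulo $\fm$ it is a nonzero multiple of $t^{j+1}$, and $f'(z_i)\in\fm$. By (\ref{stab}), $L_jy\in\fm\cY_n$. Now compare the basis in (i) with the PBW basis.

(iii) The module $\cY_I\otimes\cY_J$ is $\fw$-stable and contains $y$, which gives the inclusion. After the stated localization, the polynomials $\prod_{i\in I}(t-z_i)^{k+2}$ and $\prod_{j\in J}(t-z_j)^{k+2}$ generate the unit ideal. So for $f\in\C[t]$ there is a $g$ congruent to $f$ modulo the first and to $0$ modulo the second. Then $L(g)$ is $L(f)$ acting in the factors indexed by $I$ only. The same holds for $J$, and equality follows. $\Box$

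\subsection{The algebra $S$}

Let $W_n=\bigotimes_{i=1}^n\C[z_i^{\pm1}]/\C[z_i]$ and $\widetilde S_n=\cY_n\otimes_{P_n}W_n$. The Lie algebra $\fw$ acts on this and on similar tensor products by
\begin{equation}\label{tensor}
L(f)(v\otimes w)=L(f)v\otimes w-v\otimes\sum_i f(z_i)\partial_{z_i}w .
\end{equation}
Let $S_n$ be the largest quotient of $\widetilde S_n$ on which permutations act by their sign. We place it in degree $-n$ and put $S=\bigoplus S_n$, so that $S_0=\C1$. We identify $u\in Y$ with $uz^{-1}\in S_1$.

Consider the $P_{p+n}$-module $E_p=\C[x_1^{\pm1},\dots,x_p^{\pm1}]\otimes W_n$. Each $x_a-z_j$ acts bijectively on it, because $z_j$ is locally nilpotent. By Lemma \ref{lattice}(iii) we obtain a $\fw$-equivariant surjection
\[
\mu_p:\ \cY_p[x_1^{-1},\dots,x_p^{-1}]\otimes\widetilde S_n=(\cY_p\otimes\cY_n)\otimes_{P_{p+n}}E_p\ \cong\ \cY_{p+n}\otimes_{P_{p+n}}E_p\longrightarrow\widetilde S_{p+n}.
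\]
It commutes with permutations of the first $p$ and of the last $n$ indices. For $u\in Y$ we define operators on $S$ by $u_{(m)}s=\mu_1(ux^m\otimes s)$.

Explicitly, let $v\in\cY_n$ and $\Pi=\prod_j(x-z_j)$. Choose $M$ so that $v'=\Pi^M u\otimes v$ lies in $\cY_{n+1}$. Then
\begin{equation}\label{mode}
u_{(m)}(v\otimes w)=v'\otimes x^m\Pi^{-M}w .
\end{equation}

\begin{pro}
The fields $u(z)=\sum u_{(m)}z^{-m-1}$, $u\in Y$, generate on $S$ the structure of a quasi-conformal vertex algebra. The field $\xi(z)$ anticommutes with $\xi(w)$.
\end{pro}
\pf By (\ref{mode}), the modes $u_{(m)}$ kill a given vector for $m\gg0$, and kill $1$ for $m\geq0$. They generate $S$ from $1$, since $\mu_1$ is onto. The equivariance of $\mu_1$ is formula (\ref{local}) for $u(z)$. In particular $[L_{-1},u(z)]=\partial u(z)$.

It remains to prove locality. Let $v\in\cY_2[x_1^{-1},x_2^{-1}]\subset Y[x_1^{\pm1}]\otimes Y[x_2^{\pm1}]$ and $s\in\widetilde S_n$. The element $v\otimes s$ has a unique lift to $\cY_{n+2}\otimes_{P_{n+2}}E_2$. The images of this lift are the two successive lifts used in forming $\mu_1(1\otimes\mu_1)(v\otimes s)$. Hence
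\[
\mu_1(1\otimes\mu_1)(v\otimes s)=\mu_2(v\otimes s).
\]
In $S$, the right side changes sign when the two indices of $v$ are interchanged. For $u,u'\in Y$ we have $(x_1-x_2)^Mu\otimes u'\in\cY_2$ for large $M$, and $M=0$ will do if $u=u'=\xi$. So $(z-w)^M$ kills the anticommutator of $u(z)$ and $u'(w)$. The existence theorem now applies. $\Box$

\medskip
Let $\fr\subset\bigoplus_{n\geq1}S_n$ be the Lie conformal subalgebra generated by $Y$. It is $\fw$-stable by (\ref{local}).

\begin{pro}\label{env}
The natural map $\cV(\fr)\to S$ is an isomorphism. There is a differential $d$ on $S$ with $d\xi=1$.
\end{pro}
\pf As in Proposition \ref{semidirect}, $\cV(\fr)$ is quasi-conformal. Define a $\fw$-equivariant map
\[
\Phi:Y^{\otimes n}[z_1^{\pm1},\dots,z_n^{\pm1}]\to\cV(\fr),\qquad
u_1z_1^{m_1}\otimes\cdots\otimes u_nz_n^{m_n}\mapsto u_{1(m_1)}\cdots u_{n(m_n)}1 .
\]
Consider those $v\in Y^{\otimes n}\otimes P_n$ such that, for all Laurent polynomials $g$:
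\begin{itemize}
\item[(a)] $\Phi(gv)=0$ if $g$ is regular in some $z_i$;
\item[(b)] $\Phi(\sigma(gv))=\mathrm{sgn}(\sigma)\Phi(gv)$ for all permutations $\sigma$.
\end{itemize}
They form a $P_n$-module. It contains $y$, since the modes of $\xi$ anticommute. It is $\fw$-stable, since
\[
gL(f)v=L(f)(gv)+\Big(\sum_i f(z_i)\partial_{z_i}g\Big)v .
\]
So it contains $\cY_n$, and $\Phi$ descends to a map $S\to\cV(\fr)$.

This map commutes with each $u_{(m)}$. Indeed, in (\ref{mode}) represent $w$ and $x^m\Pi^{-M}w$ by Laurent polynomials $g$ and $h$. Then $h\Pi^M-x^mg$ is a sum of terms each regular in some $z_j$. By (a), $\Phi(hv')=u_{(m)}\Phi(gv)$. Both $S$ and $\cV(\fr)$ are generated from $1$ by the $u_{(m)}$, so $\Phi$ is inverse to the natural map.

Extend $\varepsilon$ to $\fr$ by zero on $\partial S_1$ and on $\fr\cap S_n$ for $n\geq2$. It vanishes on derivatives and on brackets. So $r_{(m)}\mapsto\varepsilon(r)\delta_{m,-1}$ is an odd character of the Lie algebra of modes. It defines a derivation $d$ of $\cV(\fr)$ with $[d,r(z)]=\varepsilon(r)$. Both $d^2$ and $[d,L(f)]$ kill $1$ and graded-commute with the fields $u(z)$, so they vanish. $\Box$

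\begin{pro}\label{vanish}
For every smooth $\fw$-module $M$ and $n\geq1$, we have $\cH^i(M\otimes S_n)=0$ for $i<kn$.
\end{pro}
\pf Since $S_n$ is a direct summand of $\widetilde S_n$, we may work with the latter. Filter $W_n$ by the annihilators of the powers of $\fm$. For $f\in t^2\C[t]$, the operator $\sum f(z_i)\partial_{z_i}$ lowers this filtration. By (\ref{tensor}) and Lemma \ref{lattice}(i),(ii), the $\fw_1$-module $\widetilde S_n$ has an exhaustive increasing filtration whose quotients are sums of copies of $U(\fn)$, where $\fn=\fw_1/\fw_{kn+1}$. In particular it is smooth.

Let $M'$ be a smooth $\fw_1$-module. The Hochschild--Serre spectral sequence for $H^*(\fw_1,M'\otimes U(\fn))$ has
\[
E_2^{ab}=H^a\big(\fn,\,H^b(\fw_{kn+1},M')\otimes U(\fn)\big).
\]
The coefficient module is free over $U(\fn)$. By Poincar\'e duality, $E_2^{ab}=0$ for $a<\dim\fn=kn$. Continuous cohomology commutes with increasing unions, so $H^i(\fw_1,M'\otimes\widetilde S_n)=0$ for $i<kn$.

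Finally, the spectral sequence of the subalgebra $\fw_1\subset\fw$ begins with these groups, for $M'=\bigwedge^p(\fw/\fw_1)^*\otimes M$. $\Box$

\begin{cor}\label{B}
The map $\Lambda[\theta]=\cH^*(\C)\to\cH^*(S)$ has a left inverse which preserves the product and $\Delta$.
\end{cor}
\pf The complex $S/\C$ is the union of its bounded subcomplexes $S_p\to\cdots\to S_1$. The term $S_n$ contributes to $\cH^*$ only in total degrees at least $kn-n\geq k-1$. So the map is bijective in degrees at most $k-2$, and $k-2\ge4$. In particular $\cH^*(S)$ vanishes in negative degrees and in degree 4. Its part of degree at least 5 is therefore a $\Delta$-stable ideal, and the quotient is $\Lambda[\theta]$. $\Box$

\medskip
The weights of $S$ are not bounded below. The next lemma will ensure that the algebras built from $S$ are nevertheless QOAs in the exact sense of \cite{LZ2}.

\begin{lem}\label{bounded}
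$\Vir_{26}\ltimes S$ has a faithful graded module with nonnegative weights.
\end{lem}
\pf Suppose $r\in\fr$ and $\partial r=0$. The relation $[L_j,L_{-1}]=(j+1)L_{j-1}$ and descending induction show that $r$ is $\fw$-invariant. Then $r=0$ by Proposition \ref{vanish}. So the graded $\C[\partial]$-module $\fr'=\C[\partial]L\oplus\fr$ is torsion free.

By Proposition \ref{env} and PBW, $\Vir_{26}\ltimes S$ is the enveloping algebra, at central charge 26, of the semidirect product of the Virasoro conformal algebra with $\fr$. Let $M$ be the module over its Lie algebra of modes which is freely generated, at central charge 26, by a vector $m_0$ killed by all modes that lower the weight. The weights of $M$ are nonnegative, so $M$ is a module over the vertex algebra. For the PBW filtration, $\mathrm{gr}\,M$ is the symmetric algebra on the modes of nonnegative weight, taken modulo the center.

Let $v\neq0$ be an element of the vertex algebra. Its PBW symbol is a nonzero polynomial in the derivatives of finitely many homogeneous $r_i\in\fr'$, which we may take to be independent over $\C[\partial]$. Replacing each $r_i$ by the part of $r_i(z)$ of nonnegative weight gives the corresponding symbol of $v(z)m_0$.

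Now set to zero all modes of weight less than $h$, for a large $h$. Then $r_i(z)$ becomes $\sum_{m\geq m_i}r_{i(-m-1)}z^m$ with $m_i\geq0$. The coefficients of these series are linearly independent, since the creation modes form a copy of $\fr'$. So the series and their derivatives satisfy no polynomial relation, as one sees by truncating them and putting $z=1$. Hence $v(z)m_0\neq0$. $\Box$

\section{Realization of Batalin--Vilkovisky Algebras}

We give $A\otimes\Lambda[\theta]$ the BV operator $\Delta\otimes1$.

\begin{thm}\label{main}
For each $n$ there is a functor $A\mapsto O(A)$, from admissible BV algebras to even conformal QOAs of central charge $26$, together with natural BV homomorphisms
\[
A\otimes\Lambda[\theta]\xrightarrow{\ \iota\ }H^*(O(A))\xrightarrow{\ \rho\ }A\otimes\Lambda[\theta],\qquad \rho\iota=\mathrm{id},
\]
which are isomorphisms in degrees at most $n$. The map $\iota$ sends $\theta$ to the class of $c\,\partial c\,\partial^2c$.
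\end{thm}
\pf Choose $k>n$ with $k\geq6$, and let $S$ be the algebra of section 5. Let $T=T(A)$ be as in the second part of Proposition \ref{envelope}. Put
\[
E=T\otimes S,\qquad N=\{e\in E: |e|=0,\ de=0\},\qquad O=O(A)=\Vir_{26}\ltimes N .
\]
Then $N$ is an even quasi-conformal algebra with no differential, and $H^*(O)=\cH^*(N)$ by Proposition \ref{shapiro}. The parts $T^{\geq0}$ and $E^{\geq0}$ of nonnegative degree are differential quasi-conformal subalgebras. Consider the diagram of inclusions
\[
\begin{array}{ccccc}
T^{\geq0}&\xrightarrow{\ \beta\ }&E^{\geq0}&\xleftarrow{\ \alpha\ }&N\\[1ex]
\big\downarrow{\scriptstyle\eta}&&\big\downarrow&&\\[1ex]
T&\longrightarrow&E&&
\end{array}
\]

Step 1: {\it $\alpha$ is an isomorphism on $\cH^*$.} Since $[d,\xi_{(-1)}]$ is the identity, the complex $E$ is acyclic. So $E^{\geq0}$ is a resolution of $N$. The double complex $K(E^{\geq0})$ lies in the first quadrant, and the claim follows.

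\smallskip
Step 2: {\it $\eta$ is an isomorphism on $\cH^*$.} The weights of $T/T^{\geq0}$ are at least 2, and those of $\Lambda_c$ are at least $-1$. So $K(T/T^{\geq0})$ has positive weights. It is acyclic, because $[D,b_0]$ is the weight operator. By Lemma \ref{kalkman} we conclude that
\[
\cH^*(T^{\geq0})=\cH^*(T)=A\otimes\Lambda[\theta].
\]

Step 3: {\it $\beta$ is an isomorphism on $\cH^i$ for $i<k$.} The cokernel of $\beta$ is a complex in nonnegative degrees. Its term of degree $j$ is $\bigoplus_{m\geq1}T^{j+m}\otimes S_m$. By Proposition \ref{vanish}, each term has no $\fw$-cohomology below degree $k$. The same then holds for the total complex.

\smallskip
Step 4: the retraction. Let $\iota=\alpha_*^{-1}\beta_*\eta_*^{-1}$. By Steps 1--3 it is bijective in degrees less than $k$. Let $\rho$ be the composite
\[
\cH^*(N)\longrightarrow\cH^*(E)\cong A\otimes\cH^*(S)\longrightarrow A\otimes\Lambda[\theta],
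\]
given by Lemma \ref{kalkman} and Corollary \ref{B}. The isomorphism of Lemma \ref{kalkman} is natural with respect to $\C\to S$, so $\rho\iota$ is the identity. All the maps preserve the product and $\Delta$, and are natural in $A$. The map $\iota$ fixes $\theta$, since $e^\gamma$ fixes $\Lambda_c$.

\smallskip
Step 5: {\it $O$ is a QOA.} The assignment $L\mapsto L\otimes1+1\otimes L$ and the inclusion of $N$ give a homomorphism
\[
O\longrightarrow(\Vir_0\ltimes T)\otimes(\Vir_{26}\ltimes S),
\]
which is injective by PBW. Let $M$ be the module of Lemma \ref{bounded}. The right side acts on $V=(\Vir_0\ltimes T)\otimes M$, which has nonnegative weights and so is bounded.

This action is faithful. Indeed, suppose that $\sum a_i\otimes s_i$ acts by zero, with the $a_i$ linearly independent. The series $a_i(z)1=e^{z\partial}a_i$ are linearly independent over $\C((z))$. So all matrix elements of the $s_i(z)$ on $M$ vanish, and $s_i=0$. $\Box$

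\medskip
The ideal $\cI$ of the introduction is $\ker\rho$. Since $A$ is a retract of $A\otimes\Lambda[\theta]$, Theorems \ref{constraint}(ii) and \ref{main} give the following characterization.

\begin{cor}
For a BV algebra $A$, the following are equivalent:

(i) $A$ is admissible;

(ii) $A$ is a retract of $H^*(O)$ for an even conformal QOA $O=\Vir_{26}\ltimes N$;

(iii) $A$ is a subalgebra of $H^*(O)$ for an even conformal QOA $O$ of central charge $26$ which either has nonnegative weights or has the form $\Vir_{26}\ltimes N$.
\end{cor}

For example, the exterior algebra of any Lie algebra $\fg$ is an admissible BV algebra under the Chevalley--Eilenberg boundary \cite{Ko}. So every Lie algebra is the Lie algebra $H^1(O)$ of a bosonic background with $H^0(O)=\C$.

We now allow $O$ to be graded, as in \cite{LZ2}, and drop all hypotheses on $A$.

\begin{thm}\label{quotient}
For every BV algebra $A$ there is a conformal QOA $O$ of central charge $26$ and a surjective BV homomorphism $H^*(O)\to A\otimes\Lambda[\theta]$. Thus the homomorphic images of BRST cohomology algebras are exactly the BV algebras, and every free BV algebra is a retract of a BRST cohomology algebra.
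\end{thm}
\pf Let $u$ be a variable of degree 2, and extend $\Delta$ to $A[u^{\pm1}]$ linearly in $u$. Define a graded subspace $\widehat A\subset A[u^{\pm1}]$ as follows. It is zero in negative degrees, $\C1$ in degree 0, the kernel of $\Delta$ in degree 1, and all of $A[u^{\pm1}]$ in degrees at least 2. This is an admissible BV subalgebra. Setting $u=1$ maps it onto $A$.

The algebra $\widehat A$ has an extra grading by the exponent $m$ of $u$. Give $S$, $L$ and the ghosts the exponent $0$. All the constructions in the proof of Theorem \ref{main} are then homogeneous. So $O(\widehat A)$, its module $V$, and the map $\rho$ are graded by $m$.

Let $O$ be $O(\widehat A)$ with its component of exponent $m$ placed in degree $-2m$, and shift the degrees of $V$ in the same way. No sign changes, so $O$ is again a conformal QOA. The class $\iota(xu^m)$ now has total degree $|x|$. Hence $\rho$, followed by setting $u=1$, is a degree preserving BV homomorphism from $H^*(O)$ onto $A\otimes\Lambda[\theta]$. A surjection onto a free BV algebra splits, which gives the last assertion. $\Box$

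\begin{rem}\label{open}
\rm By Theorem \ref{constraint}(i), the factor $\Lambda[\theta]$ cannot be omitted from Theorem \ref{main}, even for $A=\C$. The strongest statement one could hope for is that every $A\otimes\Lambda[\theta]$ is isomorphic to some $H^*(O)$. Corollary \ref{dg} proves this when $O$ may carry a differential. Without a differential we have not proved it, and two points remain open.

First, we can push the ideal $\cI$ above any given degree, but we do not know how to remove it altogether. Second, for non-admissible $A$ we obtain in general only a quotient. By Theorem \ref{constraint}(ii), an even background containing such an $A$ in its cohomology must have negative weights, and cannot have the form $\Vir_{26}\ltimes N$.
\end{rem}

\end{document}
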